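\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\title{Trees, VC-dimension and $\chi$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textit{VC-dimension} of a graph is the VC-dimension of the family of neighborhoods of its vertices. We prove that for every tree $T$ and every $d\in\poi$, if $G$ has VC-dimension at most $d$ and no induced subgraph of $G$ is a subdivision of $T$ or the line graph of one, then the chromatic number of $G$ is at most a polynomial in its clique number. Scott (1997) proved that these graphs are $\chi$-bounded, and Nguyen, Scott, and Seymour proved that they have the Erd\H{o}s--Hajnal property. A polynomial bound strengthens both conclusions.

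The main step applies to every forest. A hereditary class of bounded VC-dimension that excludes a forest is polynomially $\chi$-bounded, provided that the chromatic number of each member is at most a constant times that of some closed neighborhood. Induction on the clique number gives only an exponential bound under this hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\poi=\{1,2,\ldots\}$, and graphs are finite and simple. We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. A graph is \textit{$H$-free} if it has no induced subgraph isomorphic to $H$. A class of graphs is \textit{hereditary} if it contains all induced subgraphs of its members. It is \textit{$\chi$-bounded} if $\chi$ is bounded on the class by a function of $\omega$, and \textit{polynomially $\chi$-bounded} if that function can be a polynomial. Gy\'arf\'as \cite{gyarfas} and Sumner \cite{sumner} conjectured that $T$-free graphs are $\chi$-bounded for every tree $T$; see \cite{survey} for a survey. The topological version of their conjecture is a theorem:

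\begin{theorem}[Scott \cite{scott}]\label{thm:scott}
For every tree $T$, the class of graphs with no induced subdivision of $T$ is $\chi$-bounded.
\end{theorem}

Bria\'nski, Davies, and Walczak \cite{bdw} showed that a $\chi$-bounded hereditary class need not be polynomially $\chi$-bounded. Chudnovsky, Cook, Davies, and Oum \cite{ccdo} then asked under which structural assumptions the two notions agree. They proved that excluding the bull is one such assumption, and Hajebi \cite{hajebi} found a short proof with the optimal order of exponent. For the classes that come from trees, polynomial bounds have been proved in special cases, such as double stars \cite{doublestar}, the five-vertex path \cite{p5} and the seven-vertex path \cite{p7}. They hold for all trees if a complete bipartite subgraph is excluded as well \cite{biclique}.

One difficulty is that a polynomially $\chi$-bounded class has the \textit{Erd\H{o}s--Hajnal property}: its $n$-vertex members have cliques or stable sets of size $n^{\Omega(1)}$. Even for graphs excluding a path, this was established only recently \cite{hzz,ehpaths}. There is, however, one very broad setting in which it is known. A family $\mca F$ of sets \textit{shatters} a set $S$ if every subset of $S$ equals $F\cap S$ for some $F\in\mca F$, and the \textit{VC-dimension} of $\mca F$ is the largest size of a shattered set. The VC-dimension of a graph is that of the family of neighborhoods of its vertices.

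\begin{theorem}[Nguyen, Scott, Seymour \cite{nss}]\label{thm:nss}
For every $d\in\poi$, the class of graphs of VC-dimension at most $d$ has the Erd\H{o}s--Hajnal property.
\end{theorem}

These classes are not $\chi$-bounded when $d\geq 2$, since they contain all graphs of large girth. Such graphs are locally trees. Our main result says that in bounded VC-dimension, every failure of polynomial $\chi$-boundedness involves large trees or their line graphs:

\begin{theorem}\label{thm:main}
For every tree $T$ and every $d\in\poi$, there exists $e\in\poi$ with the following property. If $G$ has VC-dimension at most $d$, and no induced subgraph of $G$ is a subdivision of $T$ or the line graph of a subdivision of $T$, then $\chi(G)\leq\omega(G)^e$.
\end{theorem}

In particular, \ref{thm:main} covers every class of bounded VC-dimension that excludes a forest as an induced minor. The VC-dimension is bounded for intersection graphs of segments and, more generally, for semialgebraic graphs of bounded complexity. In a hereditary class, it is bounded exactly when a bipartite graph, the complement of a bipartite graph, and a split graph are excluded (see \cite{nss}). So one may replace the assumptions on VC-dimension and line graphs in \ref{thm:main} by excluding just two graphs: the complement of any bipartite graph, and any complete graph with a pendant edge at each vertex. Indeed, the second graph is split, and it appears in the line graph of every subdivision of a large enough tree.

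We say that a hereditary class $\mca C$ is \textit{linearly local} if there exists $c\in\poi$ such that every non-null $G\in\mca C$ has a vertex $v$ with $\chi(G)\leq c\cdot\chi(N[v])$, where $N[v]$ is the closed neighborhood of $v$. Induction on $\omega$ gives an exponential $\chi$-bounding function for such a class. The next two results together imply \ref{thm:main}.

\begin{theorem}\label{thm:poly}
Let $F$ be a forest. Every linearly local hereditary class of $F$-free graphs with bounded VC-dimension is polynomially $\chi$-bounded.
\end{theorem}

\begin{theorem}\label{thm:local}
For every tree $T$ and every $d\in\poi$, the class of graphs satisfying the hypotheses of \ref{thm:main} is linearly local.
\end{theorem}

Our aim was to prove \ref{thm:poly} without the locality assumption, and we have not achieved this. That statement would imply the Gy\'arf\'as--Sumner conjecture, because $F$-free graphs of bounded clique number have bounded VC-dimension. Nor have we been able to drop the line graphs from \ref{thm:main}. Both the subdivisions and the line graphs are needed only for \ref{thm:local}.

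To prove \ref{thm:poly}, we show how to multiply the size of a clique by a constant while losing only a constant factor in chromatic number. This takes two ideas. First, a weighted count of shattered sets lets us make nearly complete pairs exactly complete, at a constant average cost per step. It replaces the iterative sparsification of \cite{nss}; we do not use \ref{thm:nss}. Second, we grow random induced trees one level at a time, and show that if the next level cannot be added, then a large clique is dense to a set of large chromatic number.

Section~\ref{sec:good} develops the first idea. The proofs of \ref{thm:poly} and \ref{thm:local} occupy Sections~\ref{sec:poly} and \ref{sec:local}.

\section{Good cliques}\label{sec:good}

Let $G$ be a graph. We identify a subset of $V(G)$ with the subgraph it induces, and write $N(v)$ for the set of neighbors of $v$ in $G$. Two vertices \textit{touch} if they are equal or adjacent. Two sets touch if a vertex of one touches a vertex of the other, and similarly for a vertex and a set. Cliques are non-empty.

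By the Sauer--Shelah lemma \cite{sauer,shelah}, the members of a family of VC-dimension at most $d$ have at most $(n+1)^d$ distinct intersections with any $n$-element set. We say that $G$ is \textit{$d$-simple} if each of the three families
\[
\{N(x):x\in V(G)\},\qquad\{N[x]:x\in V(G)\},\qquad\{N(x)\triangle N(y):x,y\in V(G)\}
\]
has VC-dimension at most $d$. It follows from the lemma that for every class of bounded VC-dimension, there exists $d$ such that all its members are $d$-simple. Besides Ramsey's theorem and the minimax theorem, we need one more standard result:

\begin{theorem}[Vapnik and Chervonenkis, Dudley; see 8.3.23 in \cite{vershynin}]\label{thm:vc}
For every $d\in\poi$, there exists $\kappa=\kappa(d)\geq1$ with the following property. Let $\mu$ be a probability distribution on a finite set, let $\mca F$ be a family of subsets of that set with VC-dimension at most $d$, and let $x_1,\ldots,x_n$ be independent samples from $\mu$. Then
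\[
\mathbb E\max_{F\in\mca F}\left|\frac{|\{i:x_i\in F\}|}{n}-\mu(F)\right|\leq\frac{\kappa}{\sqrt n}.
\]
\end{theorem}

Consequently, for every $\eps\in(0,1]$, some set of size at most $2\kappa^2/\eps^2$ meets every $F\in\mca F$ with $\mu(F)>\eps$. We call it an \textit{$\eps$-net}.

For the rest of this section, $G$ is $d$-simple. A \textit{weighting} is a function $w:V(G)\to\mathbb R_{\geq0}$, and $|w|$ is the sum of its values. For an integer $i\geq0$, two vertices are \textit{$(w,i)$-equivalent} if they have the same neighbors in $\{v:w(v)\geq32^{-i}\}$. These relations get finer as $i$ or $w$ increases. A clique is \textit{$w$-good} if, for every $i\geq0$, it meets at most $2^i$ classes of $(w,i)$-equivalence. Single vertices are $w$-good, and so are the subcliques of a $w$-good clique. If $w'\geq w$, then every $w'$-good clique is $w$-good.

A vertex is \textit{mixed} on a clique $K$ if it belongs to $N(x)\setminus N(y)$ for some $x,y\in K$. The purpose of good cliques is the following, which is proved by Dudley's chaining method. Note that the bound on $|u|$ does not depend on the size of the clique.

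\begin{lemma}\label{lem:pure}
For every probability distribution $\sigma$ on $V(G)$ and every $\eps\in(0,1]$, there is a weighting $u$ with $|u|\leq64\kappa^2/\eps^2$ such that for every $u$-good clique $K$, the set of vertices mixed on $K$ has $\sigma$-measure at most $\eps$.
\end{lemma}

\begin{proof}
For $i\geq0$, let $S_i$ be an $\eps4^{-i-1}$-net for the sets $N(x)\triangle N(y)$ with respect to $\sigma$. Let $u=\sum_{i\geq0}32^{-i}\mathbf 1_{S_i}$. Then $|u|\leq\sum_{i\geq0}32^{-i}\cdot2\kappa^216^{i+1}/\eps^2=64\kappa^2/\eps^2$. Also, $\sigma(N(x)\triangle N(y))\leq\eps4^{-i-1}$ whenever $x$ and $y$ are $(u,i)$-equivalent.

Let $K$ be $u$-good. For each $i$, choose a representative in $K$ of every $(u,i)$-class that meets $K$. For $x\in K$, let $x_i$ be the representative of its class. Then $x_0$ is the same for all $x\in K$, and $\sigma(N(x)\triangle N(x_i))=0$ for large $i$, since $G$ is finite. So every mixed vertex of positive measure lies in $N(x_i)\triangle N(x_{i+1})$ for some $x\in K$ and $i\geq0$. For each $i$ there are at most $2^{i+1}$ pairs $(x_i,x_{i+1})$, and the two vertices of each pair are $(u,i)$-equivalent. Hence the mixed vertices have measure at most $\sum_{i\geq0}2^{i+1}\eps4^{-i-1}=\eps$.
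\end{proof}

\begin{lemma}\label{lem:union}
Let $a\in\poi$, and let $K$ be a clique contained in one $(w,a)$-class. If $K$ is the union of $2^a$ cliques that are $32^aw$-good, then $K$ is $w$-good.
\end{lemma}

\begin{proof}
For $i\leq a$, the clique $K$ meets only one $(w,i)$-class. For $i>a$, the $(w,i)$-classes are the $(32^aw,i-a)$-classes, and $K$ meets at most $2^a\cdot2^{i-a}$ of them.
\end{proof}

We now measure the cost of a weighting. For non-empty $X\subseteq V(G)$, say that $X$ \textit{shatters} $S\subseteq V(G)$ if $\{N(x):x\in X\}$ does, and define
\[
Z(X,w)=\sum_{S\text{ shattered by }X}\ \prod_{v\in S}w(v).
\]
The empty set contributes $1$, so $Z(X,w)\geq1$. Also, $Z$ is non-decreasing in both arguments. Part \ref{z:split} below is a weighted form of Pajor's proof \cite{pajor} of the Sauer--Shelah lemma.

\begin{lemma}\label{lem:Z}
Let $X\subseteq V(G)$ be non-empty and let $w,u$ be weightings.
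\begin{enumerate}[\rm(a)]
\item\label{z:scale} $Z(X,\lambda w)\leq\lambda^dZ(X,w)$ for every $\lambda\geq1$.
\item\label{z:add} $Z(X,w+u)\leq(1+|u|)^dZ(X,w)$.
\item\label{z:split} If $X_1,\ldots,X_n$ are the classes of $(w,0)$-equivalence on $X$, then $\sum_iZ(X_i,w)\leq Z(X,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shattered sets have at most $d$ elements, which gives \ref{z:scale}. For \ref{z:add}, expand the products. Each term is $\prod_{v\in S}w(v)\prod_{v\in S'}u(v)$ for a different pair $(S,S')$, where $S$ is shattered by $X$ and $|S'|\leq d$. So $Z(X,w+u)\leq Z(X,w)\sum_{i=0}^d|u|^i$, and \ref{z:add} follows.

For \ref{z:split}, we split $X$ by one vertex at a time. It suffices to show that $Z(X',w)+Z(X'',w)\leq Z(X,w)$ whenever $w(v)\geq1$ and both $X'=X\cap N(v)$ and $X''=X\setminus N(v)$ are non-empty. A set shattered by $X'$ or by $X''$ is shattered by $X$, and does not contain $v$. If $S$ is shattered by both, then $X$ also shatters $S\cup\{v\}$, whose contribution is at least that of $S$. The inequality follows.
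\end{proof}

\section{The polynomial bound}\label{sec:poly}

Fix $t\geq2$. For $j\geq0$, let $T_j$ be the rooted tree in which every vertex at distance less than $j$ from the root has $t$ children, and the other vertices have none. For $0\leq j\leq t$, let $\eps_j=(100t^2)^{j-t}$.

Let $G$ be $d$-simple. A \textit{pair} is a non-empty set $X\subseteq V(G)$ together with a weighting $w$. For $s\in\poi$ and $0\leq j\leq t$, a \textit{$(j,s)$-system} for a pair $(X,w)$ assigns to each $x\in X$ a random set $R_x\subseteq V(G)\setminus\{x\}$ with the following properties.
\begin{enumerate}[(S1)]
\item\label{s:tree} $\{x\}\cup R_x$ always induces a copy of $T_j$ with root $x$.
\item\label{s:two} For all $x,x'\in X$, possibly equal, independent samples of $R_x$ and $R_{x'}$ touch with probability at most $\eps_j$.
\item\label{s:clique} For every $x\in X$ and every $w$-good clique $K\subseteq X$ with $|K|\geq s$, a uniformly random vertex of $K$ touches an independent sample of $R_x$ with probability at most $\eps_j$.
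\end{enumerate}
Random embeddings of trees are also used, in a different way, by Bierbaumer and Buci\'c \cite{bb}.

Let $k(X,w)$ be the largest size of a $w$-good clique in $X$. Let $s_j(X,w)$ be the least $s\leq k(X,w)$ for which $(X,w)$ has a $(j,s)$-system, or $k(X,w)+1$ if there is no such $s$. Thus $s_0(X,w)=1$, and if $G$ is $T_t$-free, then $s_t(X,w)=k(X,w)+1$. We say that $(X',w')$ is \textit{below} $(X,w)$ if $X'\subseteq X$ and $w'\geq w$. Since $R_x$ is not required to lie in $X$, a system for $(X,w)$ restricts to a system for every pair below it. So none of $k,s_1,\ldots,s_t$ increases when we pass to a pair below.

\begin{proof}[Proof of \ref{thm:poly}]
Let $\mca C$ be the class, and let $c$ witness that it is linearly local. Choose $d$ such that its members are $d$-simple, and $t\geq2$ such that $F$ is an induced subgraph of $T_t$. Suppose that $\mca C$ is not polynomially $\chi$-bounded. Then for every $D\in\poi$, there exists $G\in\mca C$ with $\chi(G)\geq2D(\omega(G)+1)^{tD}$. We will reach a contradiction when $D$ is large. A \textit{constant} is a number that does not depend on $D$.

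For a pair $(X,w)$ in $G$, let
\[
\val(X,w)=\frac{\chi(X)}{Z(X,w)}\qquad\text{and}\qquad\Phi(X,w)=\frac{\val(X,w)}{\prod_{j=1}^ts_j(X,w)^D}.
\]
We have $\Phi\leq\chi(G)$ and $\Phi(V(G),0)\geq2D$. Choose $(X_0,w_0)$ such that $\Phi(X_0,w_0)$ is at least half the supremum of $\Phi$, and write $s_j=s_j(X_0,w_0)$. Note that $\val(X_0,w_0)\geq D$. A pair is \textit{$\Lambda$-large} if it is below $(X_0,w_0)$ and its value is at least $\val(X_0,w_0)/\Lambda$.

\sta{\label{st:ops} Let $(X,w)$ be $\Lambda$-large. If $X$ is the union of $n$ sets, then $(X',w)$ is $n\Lambda$-large for one of these sets $X'$. For every weighting $u$, the pair $(X,w+u)$ is $(1+|u|)^d\Lambda$-large. For every $a\in\poi$, there is a class $X'$ of $(w,a)$-equivalence on $X$ such that $(X',32^aw)$ is $32^{ad}\Lambda$-large.}

The first assertion holds because $\chi$ is subadditive and $Z$ is non-decreasing. The second is \ref{lem:Z}\ref{z:add}. For the third, the chromatic numbers of the classes $X'$ sum to at least $\chi(X)$. By \ref{lem:Z}\ref{z:scale} and \ref{z:split}, the numbers $Z(X',32^aw)$ sum to at most $32^{ad}Z(X,w)$. This proves \eqref{st:ops}.

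\sta{\label{st:stable} Let $\Lambda$ be a constant and let $D$ be sufficiently large. Then every $\Lambda$-large pair $(X,w)$ satisfies $\chi(X)\geq2c$, and $s_j(X,w)>\frac34s_j$ for all $1\leq j\leq t$.}

We have $\chi(X)\geq\val(X,w)\geq D/\Lambda$. Since $\Phi(X,w)\leq2\Phi(X_0,w_0)$, the product of the ratios $s_j/s_j(X,w)$ is at most $(2\Lambda)^{1/D}$. Each ratio is at least $1$, so each is less than $4/3$ for large $D$. This proves \eqref{st:stable}.
\medskip

A set $Y$ is \textit{$\theta$-dense} to a clique $K$ if every vertex of $Y$ has at least $\theta|K|$ neighbors in $K$. For a constant $\theta\in(0,1/2]$ and a number $s$ that may depend on $D$, let $P(s,\theta)$ be the following assertion.
\begin{quote}
For every constant $\Lambda$ there is a constant $\Lambda'$ such that, for all sufficiently large $D$ and every $\Lambda$-large pair $(X,w)$, there are a $w$-good clique $K\subseteq X$ with $|K|\geq s$ and a set $Y\subseteq X$ such that $Y$ is $\theta$-dense to $K$ and $(Y,w)$ is $\Lambda'$-large.
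\end{quote}

\sta{\label{st:base} $P(s_0,1/2)$ holds.}

Let $(X,w)$ be $\Lambda$-large, and choose $v\in X$ with $\chi(N[v]\cap X)\geq\chi(X)/c$. By \eqref{st:stable}, the set $Y=N(v)\cap X$ satisfies $\chi(Y)\geq\chi(X)/c-1\geq\chi(X)/(2c)$. So we may take $K=\{v\}$ and $\Lambda'=2c\Lambda$. This proves \eqref{st:base}.

\sta{\label{st:amplify} $P(s,\theta)$ implies $P(2s,1/2)$.}

Choose $a\in\poi$ with $r=2^a\geq4/\theta$, and let $\eps=\theta/(4r)$. Let $(X,w)$ be $\Lambda$-large. Within this argument, ``large'' means $\Lambda'$-large for a constant $\Lambda'$ determined by $\Lambda$; we will increase this constant only a constant number of times.

By \eqref{st:ops}, there is a class $X_1$ of $(w,a)$-equivalence on $X$ such that $(X_1,w_1)$ is large, where $w_1=32^aw$. For $i=1,\ldots,r$, given a large pair $(X_i,w_i)$, we proceed as follows. By $P(s,\theta)$, there are a $w_i$-good clique $K_i\subseteq X_i$ with $|K_i|\geq s$ and a set $Y_i\subseteq X_i$, $\theta$-dense to $K_i$, such that $(Y_i,w_i)$ is large. Let $\sigma_i$ be the uniform distribution on $K_i$. Take an $\eps$-net for the sets $N(x)\triangle N(y)$ with respect to $\sigma_i$, and partition $Y_i$ according to neighborhoods in this net. The number of parts is bounded by a constant, so $(X_{i+1},w_i)$ is large for some part $X_{i+1}$. We have
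\[
|(N(x)\triangle N(y))\cap K_i|\leq\eps|K_i|\qquad\text{for all }x,y\in X_{i+1}.
\]
Let $u_i$ be given by \ref{lem:pure} for $\sigma_i$ and $\eps$, and let $w_{i+1}=w_i+u_i$. By \eqref{st:ops}, the pair $(X_{i+1},w_{i+1})$ is large.

Let $Y=X_{r+1}$ and fix $y\in Y$. Let $K_i'$ be the set of vertices of $K_i$ that are adjacent to $y$ and to all vertices of $K_{i+1}\cup\cdots\cup K_r$. For $l>i$, the clique $K_l$ is $u_i$-good and lies in $X_{i+1}$; fix $x_l\in K_l$. A vertex of $K_i\cap N(y)$ that is not adjacent to all of $K_l$ either belongs to $N(y)\triangle N(x_l)$ or is mixed on $K_l$. Hence
\[
|K_i'|\geq(\theta-2r\eps)|K_i|=\theta|K_i|/2.
\]
The sets $K_1',\ldots,K_r'$ are pairwise disjoint, and their union $K$ is a clique of size at least $r\theta s/2\geq2s$. By \ref{lem:union}, $K$ is $w$-good. Every vertex of $Y$ is adjacent to all but at most $\eps|K_i|\leq|K_i'|/2$ vertices of $K_i'$, so $Y$ is $1/2$-dense to $K$. Finally, $(Y,w)$ is large because $w_0\leq w\leq w_{r+1}$. This proves \eqref{st:amplify}.

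\sta{\label{st:grow} For $0\leq j<t$, $P(s_j,1/2)$ implies $P(s_{j+1}/2,\eps_j/2)$.}

Write $\eps=\eps_j$, $s=\lceil s_{j+1}/2\rceil$ and $n=\lceil4\kappa^2/\eps^2\rceil$. Given $\Lambda$, let $\Lambda_1$ be the constant that $P(s_j,1/2)$ provides for $2\Lambda$, and let $\Lambda'=(n+1)\Lambda_1$. Let $D$ be sufficiently large and let $(X,w)$ be $\Lambda$-large. Let $\mca K$ be the set of all $w$-good cliques in $X$ of size at least $s$. Suppose for a contradiction that there is no $Y\subseteq X$ such that $(Y,w)$ is $\Lambda'$-large and $Y$ is $\eps/2$-dense to a member of $\mca K$.

By $P(s_j,1/2)$, we then have $s>s_j$. In particular, $s\geq2$ and $s\leq\frac34s_{j+1}$. So by \eqref{st:stable}, every $\Lambda'$-large pair $(Y,w)$ with $Y\subseteq X$ satisfies $k(Y,w)+1\geq s_{j+1}(Y,w)>s$, which means that $Y$ contains a member of $\mca K$. Also, $P(s_j,1/2)$ gives $s_j\leq k(X_0,w_0)$, and so $(X_0,w_0)$ has a $(j,s_j)$-system $(R_x)_{x\in X_0}$. We will add a level to its trees.

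A probability distribution $\nu$ on $X$ is \textit{sparse} if
\begin{itemize}
\item $\nu$ is a convex combination of uniform distributions on members of $\mca K$; and
\item for every $K\in\mca K$, a sample from $\nu$ touches an independent uniformly random vertex of $K$ with probability at most $\eps$.
\end{itemize}

We claim that if $Y\subseteq X$ and $(Y,w)$ is $\Lambda_1$-large, then $Y$ supports a sparse distribution. Suppose not. By the minimax theorem, there is a distribution $\rho$ on $\mca K$ with the following property. If $\mu$ is the distribution of a uniformly random vertex of a $\rho$-random clique, then for every $L\in\mca K$ with $L\subseteq Y$, the average of $\mu(N[x])$ over $x\in L$ exceeds $\eps$. Thus $Y_0=\{x\in Y:\mu(N[x])\leq\eps\}$ contains no member of $\mca K$. Sample $K_1,\ldots,K_n$ independently from $\rho$, and then a uniformly random vertex from each. Apply \ref{thm:vc} to these vertices, and apply Jensen's inequality conditionally on the cliques. We obtain a choice of $K_1,\ldots,K_n\in\mca K$ such that
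\[
\frac1n\sum_{i=1}^n\frac{|N[x]\cap K_i|}{|K_i|}\geq\mu(N[x])-\frac\eps2\qquad\text{for all }x\in V(G).
\]
So $Y\setminus Y_0$ is the union of sets $Y_1,\ldots,Y_n$, where each vertex of $Y_i$ touches at least $\eps|K_i|/2$ vertices of $K_i$. Since $|K_i|\geq2$, the set $Y_i$ is $\eps/2$-dense to $K_i$. By \eqref{st:ops}, one of $(Y_0,w),\ldots,(Y_n,w)$ is $\Lambda'$-large, and each possibility is a contradiction. The claim follows.

Let $W$ be the set of all $y\in X$ for which there is a sparse distribution $\nu_y$ such that $\nu_y(N(y))\geq1/4$ and, when $x$ is sampled from $\nu_y$, the vertex $y$ touches $R_x$ with probability at most $4\eps$. We claim that $(W,w)$ is $2\Lambda$-large. Otherwise, $(X\setminus W,w)$ is $2\Lambda$-large by \eqref{st:ops}. By $P(s_j,1/2)$ and the previous claim, there are a $w$-good clique $K\subseteq X\setminus W$ with $|K|\geq s_j$ and a sparse distribution $\nu$ whose support is $1/2$-dense to $K$. The average of $\nu(N(y))$ over $y\in K$ is at least $1/2$, so at least a third of the vertices $y\in K$ satisfy $\nu(N(y))\geq1/4$. By \ref{s:clique} and Markov's inequality, at most a quarter of them touch $R_x$ with probability more than $4\eps$ when $x$ is sampled from $\nu$. So $K$ meets $W$, a contradiction.

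For $y\in W$, a \textit{branch at $y$} is a random set $\{x\}\cup R_x$, where $x$ is sampled from $\nu_y$ conditioned on $N(y)$. The conditioning multiplies probabilities by at most $4$. We have the following three bounds.
\begin{itemize}
\item The vertex $y$ touches $R_x$ with probability at most $16\eps$.
\item For $y,y'\in W$, possibly equal, independent branches $\{x\}\cup R_x$ at $y$ and $\{x'\}\cup R_{x'}$ at $y'$ touch with probability at most $25\eps$. Indeed, $x$ touches $x'$ with probability at most $16\eps$, as $\nu_y$ and $\nu_{y'}$ are sparse. By \ref{s:clique} and $s\geq s_j$, the vertex $x$ touches $R_{x'}$ with probability at most $4\eps$, and likewise for $x'$ and $R_x$. By \ref{s:two}, $R_x$ touches $R_{x'}$ with probability at most $\eps$.
\item For $K\in\mca K$, a uniformly random vertex of $K$ touches an independent branch at $y$ with probability at most $4\eps+\eps$.
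\end{itemize}
Take $t$ independent branches at $y$. Condition on the event that no two of them touch and that $y$ touches none of their sets $R_x$. This event fails with probability at most $25\binom t2\eps+16t\eps\leq16t^2\eps<1/2$. Let $R_y'$ be the union of the conditioned branches. Then $\{y\}\cup R_y'$ induces $T_{j+1}$ with root $y$. Independent samples of $R_y'$ and $R_{y'}'$ touch with probability at most $4\cdot t^2\cdot25\eps=\eps_{j+1}$. A uniformly random vertex of any $K\in\mca K$ touches $R_y'$ with probability at most $2\cdot t\cdot5\eps\leq\eps_{j+1}$.

So $(R_y')_{y\in W}$ is a $(j+1,s)$-system for $(W,w)$, and therefore $s_{j+1}(W,w)\leq s\leq\frac34s_{j+1}$. Since $(W,w)$ is $2\Lambda$-large, this contradicts \eqref{st:stable}. This proves \eqref{st:grow}.
\medskip

By \eqref{st:base}, \eqref{st:amplify} and \eqref{st:grow}, the assertion $P(s_j,1/2)$ holds for $j=0,\ldots,t$. Applying $P(s_t,1/2)$ to $(X_0,w_0)$ for large $D$, we find a $w_0$-good clique in $X_0$ of size at least $s_t$. But $G$ is $T_t$-free, so $s_t=k(X_0,w_0)+1$, a contradiction.
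\end{proof}

\section{The local bound}\label{sec:local}

As in Scott's proof of \ref{thm:scott}, we treat separately the case in which all balls have small chromatic number, and we handle it by packing smaller trees far apart. For the other case we use sampling, so that no constant depends on the clique number.

A \textit{$(0,b)$-bush with root $r$} is a path with $r$ as an end, possibly of length zero. An \textit{$(h+1,b)$-bush with root $r$} is obtained from the disjoint union of a path from $r$ to a vertex $z$ (possibly $z=r$) and $b$ graphs that are $(h,b)$-bushes, with roots $a_1,\ldots,a_b$. We join $z$ to $a_1,\ldots,a_b$, and we add either none or all of the edges among $a_1,\ldots,a_b$. A bush is \textit{open} if ``none'' is chosen at every step of its construction, and \textit{closed} if ``all'' is. Attaching a path to the root of an $(h,b)$-bush gives an $(h,b)$-bush rooted at the other end of the path.

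\begin{lemma}\label{lem:bush}
For every tree $T$, there exist $h,b\in\poi$ such that every $(h,b)$-bush has an induced subgraph that is a subdivision of $T$ or the line graph of one.
\end{lemma}

\begin{proof}
Choose $t\geq2$ such that $T$ is a subtree of the tree $T_t$ from Section~\ref{sec:poly}, and let $b=2t^2$. We show by induction on $h\leq2t$ that every $(h,b)$-bush contains an induced open $(p,t)$-bush and an induced closed $(q,t)$-bush, both with the same root as the whole bush, where $p+q=h$. This is clear for $h=0$. For $h\geq1$, some $t$ of the $b$ constituent $(h-1,b)$-bushes have the same pair $(p,q)$. Joining their open or their closed bushes, according to the last step of the construction, increases $p$ or $q$ by one. A bush of the other kind extends to the root along a path. This completes the induction.

For $h=2t$, one of $p,q$ is at least $t$. If $p\geq t$, then the open bush contains an induced subdivision of $T_t$, and hence one of $T$. If $q\geq t$, then the closed bush contains the line graph of a subdivision of $T_t$ as an induced subgraph, and hence that of a subdivision of $T$.
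\end{proof}

\begin{proof}[Proof of \ref{thm:local}]
Let $\mca C$ be the class. After increasing $d$, we may assume that its members are $d$-simple. Let $h^*$ and $b$ be given by \ref{lem:bush}, so that no graph in $\mca C$ has an induced $(h^*,b)$-bush. Let $M=2d+1$ and $m=3b+M$. In this proof, constants do not depend on the choice of the non-null graph $G\in\mca C$.

A \textit{$0$-gadget} in $G$ is a single vertex. An \textit{$(h+1)$-gadget} is a set $B\subseteq V(G)$ partitioned into vertices $z,a_1,\ldots,a_m$ and sets $C_1,\ldots,C_m$ such that
\begin{itemize}
\item $z$ is adjacent to $a_1,\ldots,a_m$, which form a clique or a stable set;
\item each $C_i$ is connected, and $a_i$ is the unique vertex of $B\setminus C_i$ with a neighbor in $C_i$; and
\item each $C_i$ contains an $h$-gadget $B_i$, and no vertex of $G$ touches more than $M$ of $B_1,\ldots,B_m$.
\end{itemize}
Note that gadgets are connected.

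\sta{\label{st:attach} If $B$ is an $h$-gadget and $v\notin B$ has a neighbor in $B$, then $B\cup\{v\}$ contains an induced $(h,b)$-bush with root $v$. Consequently, $G$ has no $(h^*+1)$-gadget.}

The case $h=0$ is clear. Let $B$ be an $(h+1)$-gadget, with the notation above. Given a shortest path to $B_i$ from a vertex $y\notin B_i$, we may apply induction to its last vertex outside $B_i$. This gives an induced $(h,b)$-bush with root $y$ inside the union of the path and $B_i$. In particular, each $\{a_i\}\cup C_i$ contains an induced $(h,b)$-bush with root $a_i$.

There are at least $3b$ indices $i$ such that $v$ does not touch $B_i$. So there is a set $I$ of $b$ such indices for which one of the following holds.

First, $v$ has a neighbor in $C_i$ for all $i\in I$. For each $i\in I$, take a shortest path from $v$ to $B_i$ in $C_i\cup\{v\}$. Its second vertex is the root of an induced $(h,b)$-bush in $C_i$, and is the only neighbor of $v$ in that bush. These bushes and $v$ form the required bush.

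Second, for all $i\in I$, the vertex $v$ is adjacent to $a_i$ and has no neighbor in $C_i$. Then we use $v$ and the bushes rooted at $a_i$ for $i\in I$.

Third, $v$ has no neighbor in $B'=\bigcup_{i\in I}(\{a_i\}\cup C_i)$. Take a shortest path in the connected set $(B\setminus B')\cup\{v\}$ from $v$ to a vertex with a neighbor in $B'$. Its last vertex is $z$ or some $a_l$, and the neighbors of that vertex in $B'$ are exactly the vertices $a_i$ for $i\in I$. We use this path and the bushes rooted at $a_i$ for $i\in I$.

Finally, in an $(h^*+1)$-gadget, some vertex outside $B_1$ has a neighbor in $B_1$, which would give an induced $(h^*,b)$-bush. This proves \eqref{st:attach}.

\sta{\label{st:ramsey} For every $q\in\poi$, there is a constant $n=n(q)$ with the following property. Let $R_1,\ldots,R_n$ be connected sets of size at most $q$ with a common vertex. Suppose that each $R_i$ contains an $h$-gadget $B_i$, and that every vertex of $G$ touches $B_i$ for at most $M$ indices $i$. Then $R_1\cup\cdots\cup R_n$ contains an $(h+1)$-gadget.}

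Enumerate $R_i$ as $x_{i,1},x_{i,2},\ldots$, starting with the vertices of $B_i$, such that each subsequent vertex has an earlier neighbor. By Ramsey's theorem, if $n$ is large, then we may select $m+2$ of the sets and rename them $R_0,\ldots,R_{m+1}$ so that the following holds. The numbers $|R_i|$ and $|B_i|$ do not depend on $i$, and for $i<l$, whether $x_{i,p}$ touches $x_{l,p'}$ depends only on $(p,p')$.

Let $p$ be least such that $x_{i,p}$ touches $R_l$ for some distinct $i,l$; it exists because of the common vertex. For $1\leq i\leq m$, let $a_i=x_{i,p}$ and $C_i=\{x_{i,1},\ldots,x_{i,p-1}\}$. Some vertex $z\in R_0\cup R_{m+1}$ touches all of $a_1,\ldots,a_m$. Since $m>M$, it follows that $p>|B_i|$. So $C_i$ is connected, contains $B_i$, and contains a neighbor of $a_i$. By the choice of $p$, the set $C_i$ touches no $R_l$ with $l\neq i$, and in particular $a_i$ belongs to no such $R_l$. Hence $z,a_1,\ldots,a_m$ are distinct and lie outside $C_1\cup\cdots\cup C_m$. Also, $a_1,\ldots,a_m$ form a clique or a stable set, and so we have an $(h+1)$-gadget. This proves \eqref{st:ramsey}.
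\medskip

A \textit{ball of radius $r$} in a graph is the set of all vertices at distance at most $r$ from some vertex, its \textit{center}.

\sta{\label{st:ball} There are constants $r$ and $\gamma$ such that $G$ has a ball of radius $r$ with chromatic number at least $\chi(G)/\gamma$.}

Let $q_0=1$, and for $h\geq0$, let $n_h=n(6q_h+3)$ and $q_{h+1}=n_h(6q_h+3)$. Let $r=2q_{h^*}$, and let $\beta$ be the largest chromatic number of a ball of radius $r$. Let $U_h$ be the union of all connected sets of size at most $q_h$ that contain an $h$-gadget. Then $U_0=V(G)$, and $U_{h^*+1}=\varnothing$ by \eqref{st:attach}. So it suffices to show that $\chi(U_h\setminus U_{h+1})\leq n_h\beta$ for $0\leq h\leq h^*$.

Let $\mca B$ be a maximal family of $h$-gadgets of size at most $q_h$ such that no vertex touches two of them. By maximality, every $v\in U_h$ lies in a connected set of size at most $2q_h+1$ that contains a member of $\mca B$. Assign $v$ to one such member. This partitions $U_h\setminus U_{h+1}$ into parts, each contained in a ball of radius $r$.

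Suppose that some part has edges to $n_h$ other parts, and let $v$ be a vertex of the first part. For each of the other parts, there is a connected set of size at most $3(2q_h+1)$ containing $v$ and the gadget of that part. By \eqref{st:ramsey}, the union of these sets contains an $(h+1)$-gadget. But then $v\in U_{h+1}$, a contradiction. So the parts can be divided into $n_h$ groups with no edges between distinct parts of the same group, and $\chi(U_h\setminus U_{h+1})\leq n_h\beta$. This proves \eqref{st:ball}.
\medskip

Since $\mca C$ is hereditary, \eqref{st:ball} applies to every non-null induced subgraph of $G$. Let $\xi=\max_{v\in V(G)}\chi(N[v])$.

\sta{\label{st:everywhere} For every $h\geq0$, there are constants $c_h$ and $p_h$ such that every $Y\subseteq V(G)$ with $\chi(Y)>c_h\xi$ contains an $h$-gadget of $G$ of size at most $p_h$.}

Take $c_0=0$ and $p_0=1$. Given $c_h$ and $p=p_h$, let $n=n(p+r)$. Since $M>2d$, we may choose a constant $L\in\poi$ such that
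\[
(pL+1)^d(n\delta)^M<1,\qquad\text{where }\delta=p(p+\kappa)/\sqrt L.
\]
Let $\eps=1/\sqrt L$, $c_{h+1}=\gamma(c_h+2\kappa^2L)$ and $p_{h+1}=n(p+r)$. Suppose that $\chi(Y)>c_{h+1}\xi$. By \eqref{st:ball}, the graph $Y$ has a ball $Y'$ of radius $r$ with $\chi(Y')>(c_h+2\kappa^2L)\xi$.

Let $\sigma$ be any probability distribution on $V(G)$. Every vertex $x$ with $\sigma(N[x])>\eps$ touches an $\eps$-net for the closed neighborhoods, so the set of all such vertices has chromatic number at most $2\kappa^2L\xi$. By induction, the rest of $Y'$ contains an $h$-gadget of size at most $p$. The vertices touching this gadget have $\sigma$-measure at most $p\eps$. Hence, by the minimax theorem, there is a random $h$-gadget in $Y'$, of size at most $p$, that each vertex of $G$ touches with probability at most $p\eps$.

Take $L$ independent samples of this gadget, and list each as a $p$-tuple of vertices, with repetitions if needed. Apply \ref{thm:vc} to each of the $p$ coordinates and add the resulting bounds. For some outcome, every vertex of $G$ touches at most $p(p\eps+\kappa/\sqrt L)L=\delta L$ of the samples. Fix this outcome. By the Sauer--Shelah lemma, as $v$ ranges over $V(G)$, there are at most $(pL+1)^d$ possibilities for the set of samples that $v$ touches. Now choose $B_1,\ldots,B_n$ from the $L$ samples uniformly and independently. The probability that some vertex touches $B_i$ for at least $M$ indices $i$ is at most $(pL+1)^d(n\delta)^M<1$. Fix a choice for which no vertex does. Join each $B_i$ to the center of $Y'$ by a path in $Y$ of length at most $r$. By \eqref{st:ramsey}, $Y$ contains an $(h+1)$-gadget of size at most $p_{h+1}$. This proves \eqref{st:everywhere}.
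\medskip

By \eqref{st:attach} and \eqref{st:everywhere}, we have $\chi(G)\leq c_{h^*+1}\xi$, and so $\mca C$ is linearly local.
\end{proof}

\begin{proof}[Proof of \ref{thm:main}]
The graphs in question form a hereditary class of $T$-free graphs with bounded VC-dimension. The class is linearly local by \ref{thm:local}, and hence polynomially $\chi$-bounded by \ref{thm:poly}. Since $\chi=\omega$ when $\omega\leq1$, the polynomial may be taken to be $\omega^e$ for some $e\in\poi$.
\end{proof}

\end{document}
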